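\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Automatic Sequences and Residues]{Automatic Sequences and Residues on Curves over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $y\in\F_q[[x]]$ be algebraic of degree $d$, height $h$, and genus $g$. Bridy proved that its coefficients are generated by an automaton with at most $(1+o(1))q^{h+d+g-1}$ states. We replace the factor $q^h$ by an invariant $\rho(y)\leq q^h-1$ computed from the residues of $y\,dx$. The new bound is an asymptotic equality for almost every series in the function field of an ordinary curve on which $x$ has simple zeros and poles. It follows that for every $q$, every $d\geq2$, and all but finitely many $g$, the largest minimal automaton has $q^{h+d+g-1}+\Theta(h)$ states as $h\to\infty$. We also show that the genus-free bound $q^{hd}$ is asymptotically sharp for quadratic series in odd characteristic, and in every degree prime to the characteristic $p$ once $q\geq p^2d^2$.
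\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^r$ with $p$ prime. A classical theorem ties algebraic functions over $\F_q$ to finite automata.

\begin{thm}[Christol \cite{Christol,CKMR}]
A series $y=\sum_{n\geq0}{\bf a}(n)x^n\in\F_q[[x]]$ is algebraic over $\F_q(x)$ exactly when ${\bf a}$ is $q$-automatic.
\end{thm}

Write $N_q({\bf a})$ for the least number of states of an automaton that computes ${\bf a}(n)$ from the base-$q$ digits of $n$, least significant digit first, with output unaffected by leading zeros. Let $y$ be algebraic and nonconstant. Its \emph{degree} $d$ and \emph{height} $h$ are the degrees in $y$ and in $x$ of its minimal polynomial. Its \emph{genus} $g$ is that of the smooth projective curve $X$ with function field $\F_q(x,y)$. Building on an argument of Speyer \cite{Speyer}, Bridy \cite{Bridy} proved that
\begin{equation}\label{bridy}
N_q({\bf a})\leq(1+o(1))\,q^{h+d+g-1}
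\end{equation}
as any of the four parameters grows.

We show that the factor $q^h$ stands in for a finer invariant. Let $\Pi$ be the set of poles of $y$ on $X$ that are neither zeros nor poles of $x$. Taking the residue at a place $P$ in its residue field, put
$$\R=\Big\{\big((\res_P x^jy\,dx)^{q^m}\big)_{P\in\Pi}:j,m\geq0\Big\},\qquad\rho(y)=|\R|.$$
Let $L(y)$ be the least common multiple of the degrees of the poles of $y$ and of the zeros and poles of $x$, and put $\varepsilon(y)=(2h+1)(h+d+q^gL(y))$.

\begin{thm}\label{upper}
For every nonconstant algebraic $y$ we have $\rho(y)\leq q^h-1$ and
$$N_q({\bf a})\leq\rho(y)\,q^{d+g-1}+\varepsilon(y).$$
\end{thm}

By Landau's theorem \cite{Landau}, $\log L(y)=O\big(\sqrt{(h+d)\log(h+d)}\,\big)$. Hence $\varepsilon(y)=o(q^{h+d+g-1})$, and Theorem \ref{upper} implies \eqref{bridy}. Our main result is that the new bound gives the true size of the automaton.

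Call the pair $(X,x)$ \emph{ordinary} if $X$ is an ordinary curve and all zeros and poles of $x$ are simple. Call $P\in\Pi$ a \emph{leading pole} of $y$ if
\begin{itemize}
\item $y\,dx$ has a simple pole at $P$;
\item every other pole of $y$ has smaller degree than $P$;
\item the multiplicative order of $x(P)$ is divisible by a prime $\ell$ modulo which $p$ has order exactly $r\deg P$.
\end{itemize}
Primes modulo which $p$ has a given order greater than $6$ exist by Zsigmondy's theorem \cite{Zsigmondy}.

\begin{thm}\label{exact}
Suppose that $(X,x)$ is ordinary and that $y$ has a leading pole of degree at least $p^2d(d+g)$. Then $N_q({\bf a})\geq\rho(y)q^{d+g-1}$. If moreover all poles of $y$ are simple and lie in $\Pi$, then
$$N_q({\bf a})=\rho(y)\,q^{d+g-1}+\tau.$$
Here $\tau=0$ if $y$ vanishes at every pole of $x$, and otherwise $\tau$ is the number of distinct sequences $n\mapsto{\bf a}(q^mn)$ with $m\geq0$.
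\end{thm}

\begin{cor}\label{almost all}
Let $K\subset\F_q((x))$ be an extension of $\F_q(x)$ of degree $d$ and genus $g$, with curve $X$, and suppose that $(X,x)$ is ordinary. As $h\to\infty$, a proportion tending to $1$ of the functions $y\in K\cap\F_q[[x]]$ of degree $h$ on $X$ generate $K$ over $\F_q(x)$ and satisfy
$$N_q({\bf a})=(1+o(1))\,\rho(y)\,q^{d+g-1}.$$
\end{cor}

Since $g\leq(h-1)(d-1)$, the bound \eqref{bridy} gives $N_q({\bf a})\leq(1+o(1))q^{hd}$. Rowland, Stipulanti, and Yassawi \cite{RSY} reproved this for Furstenberg series by elementary means, with an explicit error term. Other elementary bounds, with somewhat larger exponents, are due to Adamczewski and Yassawi \cite{AY} and to Adamczewski, Bostan, and Caruso \cite{ABC}, who also treat several variables. Shvets \cite{Shvets} works modulo prime powers. In the other direction, Bridy used primitive polynomials to show that \eqref{bridy} is sharp for $d=1$, and \cite[Section 2]{RSY} gives numerical evidence of sharpness for $d\geq2$.

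Let $M_q(h,d,g)$ be the largest value of $N_q({\bf a})$ over series of height $h$, degree $d$, and genus $g$. In the next two statements $h_0$ is an absolute constant and $d\geq2$.

\begin{thm}\label{extremal}
Let $q$ be any prime power.
\begin{enumerate}
\item If $g\geq2p(d-1)^2$ and $h\geq\max(d+g,h_0)$, then
$$M_q(h,d,g)\geq(q^h-1)q^{d+g-1}.$$
\item Suppose that $g=0$, or that $g\geq2p(d-1)^2$, or more generally that there is an ordinary pair $(X,x)$ over $\F_q$ of genus $g$ in which $x$ has degree $d$ and a rational zero. Then
$$M_q(h,d,g)=q^{h+d+g-1}+\Theta(h)\qquad(h\to\infty).$$
\end{enumerate}
\end{thm}

\begin{thm}\label{top genus}
Let $g=(h-1)(d-1)$. Then $M_q(h,d,g)\geq(q^h-1)q^{h(d-1)}$ in each of the following cases:
\begin{enumerate}
\item $d=2$, $q$ is odd, and $h\geq\max(2p+1,h_0)$;
\item $p\nmid d$, $q\geq p^2d^2$, and $h\geq3$.
\end{enumerate}
\end{thm}

These lower bounds match Theorem \ref{upper} up to its error term. We expect $(q^h-1)q^{d+g-1}$ to be the asymptotic maximum whenever $g\leq(h-1)(d-1)$, but we do not prove this in full. For $0<g<2p(d-1)^2$, Theorem \ref{extremal} depends on the existence of an ordinary pair, and for $h<d+g$ we treat only the cases of Theorem \ref{top genus}. In particular, we do not obtain the sharpness of $q^{hd}$ over prime fields for $d\geq3$.

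Following Speyer and Bridy, we view states as differentials on $X$ and transitions as twisted Cartier operators. The differentials with given residues along $\Pi$ form an affine space with $q^{d+g-1}$ points, which gives the upper bound. For the lower bound we show that the invertible transitions generate a group containing all translations of these affine spaces. We never need to determine this group.

Section \ref{Background} sets up the dictionary and proves Theorem \ref{upper}. Section \ref{Translations} produces the translations and proves Theorem \ref{exact} and Corollary \ref{almost all}. Section \ref{Examples} constructs the curves needed for Theorems \ref{extremal} and \ref{top genus}.

\section{Automata, Differentials, and Residues}\label{Background}

\subsection{States as Differentials}
Put $k=\F_q$, $K=k(x,y)$, and $\omega=y\,dx$. Because $K\subset k((x))$, the constant field of $K$ is $k$ and $x$ is separating. The functions $x$ and $y$ have degrees $d$ and $h$ on $X$. Let $D_0$ and $D_\infty$ be the divisors of zeros and of poles of $x$. We regard $\Pi$ as a reduced divisor, so $\deg\Pi=h$ means that all poles of $y$ are simple and lie in $\Pi$.

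Let $\Omega(D)$ be the space of differentials $\eta$ with $(\eta)+D\geq0$. By Riemann--Roch, $\dim\Omega(D)=\deg D+g-1$ when $\deg D>0$. Consequently, if $D'\leq D$ and $\deg D'>0$, the local expansions of an element of $\Omega(D)$ can be prescribed freely modulo those allowed by $D'$.

In terms of a uniformizer $t$ at a place $Q$, the Cartier operator is given by $\C(\sum c_nt^n\,dt)=\sum c_{pn+p-1}^{1/p}t^n\,dt$; see \cite{Stichtenoth}. Thus $\C(f^p\eta)=f\C(\eta)$ and
\begin{equation}\label{local}
v_Q(\C\eta)\geq\lfloor v_Q(\eta)/p\rfloor,\qquad(\res_Q\C\eta)^p=\res_Q\eta,
\end{equation}
with equality in the first relation if $v_Q(\eta)\equiv-1\pmod p$. The curve is ordinary when $\C$ is bijective on $\Omega(0)$.

For $0\leq i<p$ put $\sigma_i\eta=\C(x^{p-1-i}\eta)$. Every differential satisfies
\begin{equation}\label{decimation}
\eta/dx=\sum_{i=0}^{p-1}x^i(\sigma_i\eta/dx)^p.
\end{equation}
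The products of $N$ operators $\sigma_i$ are exactly the maps $\eta\mapsto\C^N(x^j\eta)$ with $0\leq j<p^N$. By Eilenberg's theorem (see \cite[Section 2]{Bridy}), $N_q({\bf a})$ is the number of distinct differentials
$$\omega_{m,c}=\sum_{n\geq0}{\bf a}(q^mn+c)x^n\,dx=\C^{rm}(x^{q^m-1-c}\omega),\qquad m\geq0,\quad0\leq c<q^m.$$
We call them \emph{states}. A product of operators $\sigma_i$ whose length is divisible by $r$ sends states to states.

Put
$$w=d+g-1,\qquad W_0=\Omega(D_\infty),\qquad W=\Omega(\Pi+D_\infty).$$
Then $\dim W_0=w$, and the \emph{residue vector} $(\res_P\eta)_{P\in\Pi}$ identifies $W/W_0$ with $\prod_{P\in\Pi}k(P)$. By \eqref{local}, each $\sigma_i$ preserves $W_0$ and $W$. It acts on $W/W_0$ by the bijection
\begin{equation}\label{action}
(u_P)_P\longmapsto\big((x(P)^{p-1-i}u_P)^{1/p}\big)_P.
\end{equation}

\subsection{The Upper Bound}

\begin{lem}\label{states}
Let $0\leq c<q^m$ and $j=q^m-1-c$.
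\begin{enumerate}
\item The residue vector of $\omega_{m,c}$ lies in $\R$.
\item If $c>h$ and $j\geq h$, then $\omega_{m,c}\in W$. If $\deg\Pi=h$, it suffices that $c\geq1$.
\item Every element of $\R$ is the residue vector of a state in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
The residue vector of $\omega_{m,c}$ is $((\res_Px^j\omega)^{1/q^m})_P$, and the $q$th power map has finite order on $\prod k(P)$. This gives (1).

At a pole $Q$ of $x$ of order $s$ we have $v_Q(dx)\geq-s-1$, so
$$v_Q(x^j\omega)\geq-sq^m+sc-1+v_Q(y)\geq-sq^m.$$
At a zero of $x$ we have $v_Q(x^j\omega)\geq j+v_Q(y)\geq0$. Elsewhere $v_Q(x^j\omega)\geq v_Q(y)$, which is at least $-q^m$ and is nonnegative outside $\Pi$. These inequalities hold under either hypothesis of (2), and \eqref{local} gives $\omega_{m,c}\in W$.

The residues $\res_Px^j\omega$ are periodic in $j$, because $x$ is a unit at each $P\in\Pi$. So any element of $\R$ can be obtained with $j\geq h$ and with $m$ so large that $c>h$. This gives (3).
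\end{proof}

The next lemma is Bridy's argument for the digit $0$, applied to a few more orbits.

\begin{lem}\label{orbits}
For $-h-1\leq j<h$, the set $\{\C^{rm}(x^j\omega):m\geq0\}$ has at most $h+d+q^gL(y)$ elements.
\end{lem}

\begin{proof}
The poles of $x^j\omega$ have degrees dividing $L=L(y)$ and orders at most $(h+1)(d+1)\leq q^{h+d}$. Hence $\eta=\C^{r(h+d)}(x^j\omega)$ has only simple poles. The differential $\C^{rL}\eta-\eta$ has no residues, so it is holomorphic. The orbit of $\eta$ under $\C^r$ therefore lies in $L$ cosets of $\Omega(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
At most $\rho(y)q^w$ states lie in $W$. By Lemma \ref{states}, any other state is $\C^{rm}(x^j\omega)$ with $0\leq j<h$, or $x\,\C^{rm}(x^{-1-c}\omega)$ with $0\leq c\leq h$. By Lemma \ref{orbits} there are at most $\varepsilon(y)$ of these.

If $\deg\Pi<h$, then $\rho(y)\leq q^{h-1}\leq q^h-1$. If $\deg\Pi=h$, then $\omega$ has at most simple poles along $\Pi$, so each coordinate vanishes either on all of $\R$ or nowhere on $\R$. In that case
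\begin{equation}\label{rho}
\rho(y)\leq\prod_{P\in\Pi}(q^{\deg P}-1)\leq q^h-1.
\end{equation}
This completes the proof.
\end{proof}

\section{Translations and Exact Counts}\label{Translations}

\subsection{The Group of Invertible Transitions}
Through Section \ref{cyclic section}, $P$ is a leading pole of degree $e\geq3$ and $\ell$ is a prime as in its definition. Then $\ell>e$, and $q$ has order $e$ modulo $\ell$. We will use three consequences.
\begin{itemize}
\item The prime $\ell$ does not divide $|\GL_m(k)|$ for $m<e$.
\item The Sylow $\ell$-subgroups of $\GL_e(k)$ are cyclic, and their nontrivial elements act irreducibly on $k^e$.
\item A nontrivial element of $\ell$-power order in $k(P)^\times$ generates $k(P)$ over $\F_p$.
\end{itemize}

Let $I$ be the set of digits $i$ for which $\sigma_i$ is bijective on $W_0$, and hence on $W$. These operators generate a finite group $G$ of additive automorphisms of $W$. Let $\Gamma$ be the normal subgroup of elements that are words in the $\sigma_i^{\pm1}$ with exponent sum zero. Its elements are $k$-linear. They send states in $W$ to states, since $\sigma_i^{-1}=\sigma_i^{r|G|-1}$.

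By \eqref{action}, an element $\gamma\in\Gamma$ acts on $W/W_0$ as multiplication by a power of $x$. Let $\mu(\gamma)\in k(P)^\times$ be its multiplier at $P$. If $\gamma$ has $\ell$-power order, its multipliers at the other places of $\Pi$ are trivial, because those places have smaller degree. Put $W_P=\Omega(P+D_\infty)$.

\begin{prop}\label{translations}
Suppose that $\gamma\in\Gamma$ has $\ell$-power order, is the identity on $W_0$, and has $\mu(\gamma)\neq1$. Put $Z=(\gamma-1)W$. Then $W_P=W_0\oplus Z$. Let $V\subseteq W_P$ be the smallest subspace that contains $Z$ and is stable under $\sigma_i$ for all $i\in I$. If $V=W_P$, then exactly $\rho(y)q^w$ states lie in $W$.
\end{prop}

\begin{proof}
Let $W_1$ be the kernel of $\res_P$ on $W$. On $W_1$ the element $\gamma$ is unipotent and of order prime to $p$, hence trivial. On $W/W_1=k(P)$ it is multiplication by $\beta=\mu(\gamma)\neq1$. So $\res_P$ maps $Z$ isomorphically onto $k(P)$. Elements of $Z$ have no other residues along $\Pi$, and thus $W_P=W_0\oplus Z$.

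Let $U$ be the set of $k$-linear maps $u:k(P)\to W_0$ with $1+u\circ\res_P\in\Gamma$. It is an additive group. Conjugation by $\gamma$ shows that it is closed under $u\mapsto u\circ\beta$. As $\F_p[\beta]=k(P)$, it is closed under precomposition with multiplication by any element of $k(P)$. Therefore
$$W'=\{u(c):u\in U\}$$
is a $k$-subspace of $W_0$ that does not depend on $c\in k(P)^\times$. Conjugation by $\sigma_i$ shows that $\sigma_iW'=W'$ for $i\in I$.

For $i\in I$, the element $\sigma_i^{-1}\gamma\sigma_i$ is trivial on $W_1$ and has multiplier $\beta^p$. So $\gamma^{-p}\sigma_i^{-1}\gamma\sigma_i=1+u\circ\res_P$ for some $u\in U$. It follows that
$$(\gamma-1)\sigma_i\eta\equiv\sigma_i(\gamma^p-1)\eta\pmod{W'}\qquad(\eta\in W).$$
Since $(\gamma^p-1)W=Z$, this gives $\sigma_iZ\subseteq Z+W'$. Hence $V\subseteq Z+W'$, and $V=W_P$ forces $W'=W_0$.

Now let $\eta\in W$ be a state. As $\omega$ has a simple pole at $P$, every vector of $\R$ is nonzero at $P$, so $\res_P\eta\neq0$. Applying the elements $1+u\circ\res_P$ shows that all of $\eta+W_0$ consists of states. Parts (1) and (3) of Lemma \ref{states} finish the proof.
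\end{proof}

When $0$ and $p-1$ belong to $I$, put $R=\sigma_{p-1}^{-1}\sigma_0\in\Gamma$. Its multiplier $\mu(R)=x(P)^{p-1}$ has order divisible by $\ell$. If $e>w$, then $\ell\nmid|\GL(W_0)|$. In that case the $\ell$-part of $R$, which is a power of $R$, can serve as $\gamma$ in Proposition \ref{translations}.

\subsection{Ordinary Curves}

\begin{proof}[Proof of Theorem \ref{exact}]
If $D$ is reduced, an element of $\Omega(D)$ killed by $\C$ has no residues. It is therefore holomorphic, and so it is zero. Thus $\sigma_{p-1}=\C$ is bijective on $W_0$. So is $\sigma_0=x\,\C x^{-1}$, because $x^{-1}W_0=\Omega(D_0)$. Take for $\gamma$ the $\ell$-part of $R$. We show that $V=W_P$.

Put $S=P+D_\infty$ and let $\chi$ be the characteristic polynomial of $R$ on $W_0$. Both summands of $W_P=W_0\oplus Z$ are $R$-stable, so $\chi(R)W_P\subseteq Z$. Next, $R\eta=x^{p-1}\eta$ whenever $\eta$ and $x^{p-1}\eta$ both lie in $W$. Hence $\chi(R)$ acts on $\Omega(S-w(p-1)D_\infty)$ as multiplication by $\chi(x^{p-1})$. If $E$ is the divisor of zeros of this function, we obtain
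$$\Omega(S-E)\subseteq V.$$
Here $\deg E=(p-1)dw$. So $E$ is disjoint from $S$, and $p\deg E<\deg S$.

We claim that for any effective $E$ with these last two properties, $\Omega(S-E)\subseteq V$ implies $\Omega(S-E')\subseteq V$, where $E'$ is obtained by replacing each coefficient $a$ of $E$ by $\lfloor a/p\rfloor$. Let $\eta\in\Omega(S-E')$. At a place $Q$ with coefficient $a>0$ in $E$, write $\eta=f\,dt$ and put $\zeta_Q=f^pt^{p-1}dt$. Then $\C\zeta_Q=\eta$ and $v_Q(\zeta_Q)\geq a$. Since $\deg(S-pE)>0$, there is $\zeta\in\Omega(S)$ with $v_Q(\zeta-\zeta_Q)\geq pa$ at all these places. Both $\zeta$ and $\eta-\C\zeta$ lie in $\Omega(S-E)$, so $\eta\in V$. This proves the claim.

Iterating the claim gives $V=\Omega(S)=W_P$. By Proposition \ref{translations}, exactly $\rho(y)q^w$ states lie in $W$.

Finally suppose that $\deg\Pi=h$. Then only the states $\omega_{m,0}=x\,\C^{rm}(\omega/x)$ can lie outside $W$. If $y$ vanishes along $D_\infty$, then $\omega\in W$, and so all states lie in $W$. Otherwise $\omega/x$ has a simple pole at some pole of $x$. Every $\omega_{m,0}$ then has a double pole there and lies outside $W$.
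\end{proof}

\subsection{Curves on Which Every Digit Is Invertible}\label{cyclic section}
A stronger hypothesis on the curve lets us use poles of much smaller degree.

\begin{thm}\label{all digits}
Suppose that every $\sigma_i$ is bijective on $W_0$. Let $P$ be a leading pole of degree $e\geq3$, and suppose that the place $\p$ of $k(x)$ below $P$ is unramified in $K$. Assume one of the following:
\begin{enumerate}
\item $e\geq d+g$;
\item $p\nmid d$, $K=k(x,z)$ with $z^d\in k(x)$, and each space $Y_j=W_0\cap k(x)z^jdx$ has dimension at most $e$.
\end{enumerate}
Then $N_q({\bf a})\geq\rho(y)q^{d+g-1}$.
\end{thm}

We keep the hypotheses on the $\sigma_i$ and on $P$ for the rest of this subsection. Let $\M$ be the finitely generated $k[x]$-module of differentials regular outside $D_\infty$. For $\zeta\in\M$ we have $\C^m\zeta\in W_0$ for large $m$, and $\C$ has finite order on $W$. So $\C^{N!}\zeta$ is independent of $N$ for large $N$; call it $\pi\zeta$. The map $\pi$ is a $k$-linear projection of $\M$ onto $W_0$. For fixed $a\geq0$ and large $N$, the map $\eta\mapsto\C^{N!}(x^a\eta)$ is a product of $N!$ operators $\sigma_i$. Hence $T_a:\eta\mapsto\pi(x^a\eta)$ is the restriction to $W_0$ of an element of $\Gamma$.

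\begin{lem}\label{projection}
For every nonzero $\phi\in k[x]$ we have $\pi(\phi\M)=W_0$.
\end{lem}

\begin{proof}
Choose $m$ such that $\C^m$ is the identity on $W_0$ and $p^m>v_Q(\phi)$ for all $Q$. The set $\C^m(\phi\M)$ is a submodule of $\M$ over the Dedekind ring of functions regular outside $D_\infty$. For each place $Q$ outside $D_\infty$ it contains a differential of order $0$ at $Q$, namely the image of one of order $p^m-1$. So it equals $\M$. If $\eta\in W_0$ and $\eta=\C^m\zeta$ with $\zeta\in\phi\M$, then $\pi\zeta=\eta$.
\end{proof}

\begin{lem}\label{generation}
Let $V\subseteq W_P$ be a subspace stable under every $\sigma_i$, with $\res_PV=k(P)$. Then $V=W_P$.
\end{lem}

\begin{proof}
Let $H$ be the $k(x)$-space of $f\in K$ such that $\Tr_{K/k(x)}(f\eta/dx)=0$ for all $\eta\in V$. By \eqref{decimation},
$$\Tr(f^p\eta/dx)=\sum_ix^i\Tr(f\sigma_i\eta/dx)^p,$$
so $H$ is closed under $p$th powers. Let $\O'$ be the integral closure in $K$ of the local ring $\O_\p$, and put $J=H\cap\O'$. Then $J/\p J$ embeds in the finite reduced ring $\O'/\p\O'$, so the $p$th power map permutes it. By Nakayama's lemma, $J$ is generated over $\O_\p$ by $p$th powers of its elements.

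For $f\in J$ and $\eta\in V$, the only possible pole of $f\eta$ above $\p$ is $P$. Taking the residue of the trace at $\p$ gives $\Tr_{k(P)/k(\p)}(f(P)\res_P\eta)=0$. As $\res_P\eta$ is arbitrary, $f(P)=0$. Thus every element of $J$ vanishes at $P$ to order at least $1$, hence at least $p$, hence at least $p^2$, and so on. We conclude that $J=0$ and $H=0$.

It follows that $V$ spans all differentials over $k(x)$, so $\phi\M\subseteq k[x]V$ for some nonzero $\phi\in k[x]$. For $\eta\in V$ and large $N$ we have $\C^{N!}(x^a\eta)\in V$. Therefore $W_0=\pi(\phi\M)\subseteq V$, and $V=W_P$.
\end{proof}

A \emph{pseudo-reflection} is an invertible linear map $t$ such that $t-1$ has rank one. The group theory we use is standard and can be found in \cite{Gorenstein}.

\begin{lem}\label{reflections}
Let $H\leq\GL_e(k)$ have a normal subgroup $H'$ that contains a pseudo-reflection. Then $\ell\nmid[H:H']$.
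\end{lem}

\begin{proof}
Passing to a power, we may assume that the pseudo-reflection $t$ has prime order $s$. Let $T$ be a Sylow $s$-subgroup of $H'$ containing $t$. If $\ell$ divides $[H:H']$, the Frattini argument gives an element $\theta$ of order $\ell$ normalizing $T$. It acts irreducibly on $k^e$. If $s=p$, the fixed space of $T$ is a proper nonzero $\theta$-stable subspace, which is impossible.

Suppose that $s\neq p$. Let $T'$ be generated by the pseudo-reflections in $T$, and decompose $\bar k^e$ into irreducible $T'$-modules. Each pseudo-reflection acts nontrivially on exactly one summand. So the nontrivial summands are pairwise nonisomorphic, and $\theta$ permutes them. There are at most $e<\ell$ of them, so $\theta$ fixes each one.

Let $F$ be the summand on which $t$ acts nontrivially. It is spanned by the $T'$-translates of the line $(t-1)k^e$, so it is defined over $k$. If $\dim F>1$, then $F$ is induced from a normal subgroup of index $s$ in the $s$-group $T'$. Some pseudo-reflection then permutes $s$ blocks of $F$ cyclically, which forces $\dim F=2$. In either case $\dim F<e$, contradicting the irreducibility of $\theta$.
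\end{proof}

\begin{proof}[Proof of Theorem \ref{all digits}]
By Lemma \ref{generation}, it suffices to find an element $\gamma$ as in Proposition \ref{translations}. In case (1) we take the $\ell$-part of $R$. Assume (2).

Put $\M_j=\M\cap k(x)z^jdx$. Over $\bar k$ these spaces give the eigenspaces of the Galois group of the cover $x$. So $\M=\bigoplus\M_j$ and $W_0=\bigoplus Y_j$, with $j$ taken modulo $d$. Each $\sigma_i$ maps $\M_j$ into $\M_{j'}$, where $pj'\equiv j\pmod d$. Hence $\pi$ preserves the grading, and $\Gamma$ preserves each $Y_j$. Let $H_j$ be the image of $\Gamma$ in $\GL(Y_j)$.

We first show that $H_j$ contains a pseudo-reflection if $Y_j\neq0$. Write $\M_j=k[x]\eta_j$, so that $Y_j=\{f\eta_j:\deg f<\dim Y_j\}$. For $a\geq1$, the map $T_{a+1}^{-1}T_aT_1$ fixes the hyperplane of $\eta\in Y_j$ with $x\eta\in Y_j$. If all these maps were trivial on $Y_j$, then $T_a=T_1^a$ on $Y_j$ for all $a$. The characteristic polynomial $\chi$ of $T_1$ on $Y_j$ would then satisfy $\pi(\chi(x)\M_j)=0$, contrary to Lemma \ref{projection}.

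Let $S$ be a Sylow $\ell$-subgroup of $\Gamma$, with normalizer $\mathcal N$. It embeds in $k(P)^\times\times\prod H_j$ and has cyclic image in each factor, so it is abelian. By coprime action, $S=C_S(\mathcal N)\times[S,\mathcal N]$. The homomorphism $\mu$ kills commutators, and it is nontrivial on $S$ because $\ell$ divides the order of $\mu(R)$. So some $\gamma\in S$ is central in $\mathcal N$ and has $\mu(\gamma)\neq1$.

Suppose that $\gamma$ acts nontrivially on some $Y_j$. Then $\dim Y_j=e$, and the image $S_j$ of $S$ is a cyclic Sylow subgroup of $H_j$. Its normalizer is the image of $\mathcal N$, so it centralizes a nontrivial element of $S_j$, and hence all of $S_j$. By Burnside's transfer theorem, $H_j$ has a normal $\ell$-complement. This complement contains every pseudo-reflection of $H_j$, since their orders divide $p(q-1)$. That contradicts Lemma \ref{reflections}. So $\gamma$ is the identity on $W_0$.
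\end{proof}

\subsection{Variation in a Function Field}
We now fix $K$ and $x$ and let $y$ vary.

\begin{lem}\label{generator}
Suppose that $y\in K$ has a simple pole $P$ of larger degree than its other poles, and that $x(P)$ generates $k(P)$ over $k$. Then $K=k(x,y)$.
\end{lem}

\begin{proof}
The place of $k(x,y)$ below $P$ has residue field $k(P)$. Every place of $K$ above it is a pole of $y$ of degree at least $\deg P$, so it equals $P$. The ramification index is $1$ because the pole is simple. Hence $[K:k(x,y)]=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almost all}]
Implied constants depend on $K$ and $x$. The number of functions of degree $h$ on $X$ is asymptotic to a positive multiple of $q^{2h}$ \cite{Wan}. At least half of them lie in $k[[x]]$, since $y$ or $1/y$ does. A divisor of degree $h$ is the polar divisor of at most $q^{h+1}$ functions. We may therefore discard any $o(q^h)$ polar divisors.

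There are $O(q^m)$ effective divisors of degree $m$ and $O(q^e/e)$ places of degree $e$. For each $e>6$ fix a prime $\ell_e>e$ modulo which $p$ has order $re$. Call a place \emph{large} if its degree is at least $h^{2/3}$. We discard three kinds of effective divisors $E$ of degree $h$.
\begin{itemize}
\item Those with no large place. Summing $\deg E$ over them shows that $h$ times their number is at most
$$\sum_{\deg Q<h^{2/3}}\ \sum_{a\geq1}\deg Q\cdot O(q^{h-a\deg Q})=O(q^hh^{2/3}).$$
\item Those with $E\geq Q+Q'$ for large places $Q,Q'$ of equal degree, possibly the same. There are $O(q^h\sum_{e\geq h^{2/3}}e^{-2})$ of these.
\item Those containing a large place $Q$, of degree $e$, such that the order of $x(Q)$ is prime to $\ell_e$ or is at most $q^{e/3}$. At most $q^e/\ell_e+q^{2e/3}$ elements of $\F_{q^e}^\times$ have such an order. This gives $O(q^e/e^2)$ places, and the same bound as in the previous case.
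\end{itemize}
For any remaining polar divisor, let $P$ be its place of largest degree. When $h$ is large, $x$ is unramified at $P$. So $K=k(x,y)$ by Lemma \ref{generator}, and $P$ is a leading pole to which Theorem \ref{exact} applies. Moreover $\rho(y)$ is at least the order of $x(P)$, which exceeds $q^{h^{2/3}/3}$, whereas $\log\varepsilon(y)=O(\sqrt{h\log h})$. Theorems \ref{upper} and \ref{exact} give the result.
\end{proof}

\section{Examples}\label{Examples}

We begin with a series for which Theorem \ref{upper} is much smaller than \eqref{bridy}.

\begin{exa}
The Catalan series satisfies $xy^2-y+1=0$, so $(h,d,g)=(1,2,0)$ and \eqref{bridy} gives $(1+o(1))q^2$. The only pole of $y$ is a zero of $x$, so $\rho(y)=1$. Also $L(y)=1$, and Theorem \ref{upper} gives $N_q({\bf a})\leq q+12$. For $q=p$, Burns found an automaton with $p+3$ states; see \cite[Section 2]{RSY}.
\end{exa}

\subsection{Curves of Every Large Genus}

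\begin{prop}\label{curves}
Let $d\geq2$ and $g\geq2p(d-1)^2$. There is a curve $X/k$ of genus $g$ with a function $x$ of degree $d$, having simple zeros and poles and a rational zero, such that every $\sigma_i$ is bijective on $\Omega(D_\infty)$. In particular $(X,x)$ is ordinary.
\end{prop}

\begin{proof}
Let $m$ be the least integer prime to $p$ with $\delta=(m-1)(d-1)-g\geq0$. Then $\delta<2(d-1)$ and $m>p(\delta+1)$. Choose a monic irreducible $D\in k[x]$ of degree $\delta$ with $D(0)\neq0$, or $D=1$ if $\delta=0$. As $x^p$ generates $k[x]/(D)$, there is a polynomial $E$ of degree less than $\delta$ with
$$x^m+1+x^pE(x^p)\equiv0\pmod D.$$
Let $B=zB_1$, where $B_1\in k[z]$ is monic irreducible of degree $d-1$ and $B_1(0)\neq0$. Let $Y\subset\P^1\times\P^1$ be the curve of bidegree $(m,d)$ defined by
$$F=B(z)\big(x^m+1+x^pE(x^p)\big)+x^p\big(B_1(z)D(x)^p+z^2\big).$$

The fibers of $Y$ over $x=0$ and $x=\infty$ are both given by $B(z)=0$. So $Y$ is smooth and $x$ is unramified there, and $(0,0)$ is a rational zero of $x$. Since $F_x=mx^{m-1}B(z)$, any singular point has $B(z)=0$. At a root $z_1$ of $B_1$ we have $F(x,z_1)=z_1^2x^p$, so singular points have $z=0$. As $F(x,0)=B_1(0)x^pD^p$, they lie over roots $\xi$ of $D$. Each point $(\xi,0)$ is singular, by the choice of $E$. It is a node, because $F_{xz}\neq0$ there and the coefficient of $(x-\xi)^2$ vanishes unless $p=2$. Thus $Y$ has exactly $\delta$ nodes and no other singularities.

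The formula for $F(x,z_1)$ shows that no line $x=\text{constant}$ is a component of $Y$. If $Y$ split over $\bar k$ into curves of bidegrees $(m_1,d_1)$ and $(m_2,d_2)$, we would therefore have $d_1,d_2\geq1$. The two curves would meet in $m_1d_2+m_2d_1\geq m>\delta$ nodes. So $Y$ is geometrically irreducible, and its normalization $X$ has genus $(m-1)(d-1)-\delta=g$.

By adjunction, each nonzero element of $\Omega(D_\infty)$ is $f\,dx/F_z$ with $f=\sum_{a=0}^{m-1}x^af_a(z)$ and $\deg f_a\leq d-2$. The formula of St\"ohr and Voloch \cite{SV} says that
$$\C(f\,dx/F_z)=\nabla(fF^{p-1})\,dx/F_z,\qquad\nabla\sum c_{a,b}x^az^b=\sum c_{pa+p-1,\,pb+p-1}^{1/p}x^az^b.$$
Write $F=x^mB+F_0$, where $F_0\in k[x^p,z]$ and $F_0(0,z)=B$. Then
$$F^{p-1}=\sum_{b=0}^{p-1}(-1)^bx^{mb}B^bF_0^{p-1-b}.$$

Fix a digit $i$. For each $a$ there is a unique $b\in\{0,\dots,p-1\}$ with $a+mb\equiv i\pmod p$; write $a+mb=i+p\,s(a)$. The integers $s(a)$ are distinct for $0\leq a<m$. Among the $a$ with $f_a\neq0$, choose the one for which $s(a)$ is least. The coefficient of $x^{s(a)}$ in $\nabla(x^{p-1-i}fF^{p-1})$ is then $\pm\tilde f_a$, where
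$$\C(f_a\,dz/B)=\tilde f_a\,dz/B$$
on the $z$-line. This is nonzero, because $f_a\,dz/B$ has a nonzero residue. The polynomial $\nabla(x^{p-1-i}fF^{p-1})$ has degree less than $d$ in $z$, so it does not vanish on $X$. Hence $\sigma_i$ is injective on the finite set $\Omega(D_\infty)$.
\end{proof}

\subsection{Primitive Poles}

\begin{lem}\label{primitive}
There is an absolute constant $h_0\geq7$ with the following property. Let $x$ be a function of degree $d\geq2$ on a curve of genus $g$, with simple zeros and poles and a rational zero. If $h\geq\max(h_0,d+g-1)$, there is a place $P$ of degree $h$, lying over an unramified place of $k(x)$, such that $x(P)$ generates $k(P)^\times$. There is a function $y$ with polar divisor $P$. Every such $y$ is a power series of height $h$, degree $d$, and genus $g$, with leading pole $P$ and $\rho(y)=q^h-1$.
\end{lem}

\begin{proof}
Consider the points $Q\in X(\F_{q^h})$ at which $x\neq0,\infty$. By Weil's theorem there are at least $q^h-2(w+1)q^{h/2}$ of them. Since $x$ has a simple zero, the same theorem gives $|\sum_Q\psi(x(Q))|\leq2wq^{h/2}$ for every nontrivial character $\psi$ of $\F_{q^h}^\times$; see \cite[Chapter 9]{Rosen}. Let $\lambda$ be the number of squarefree divisors of $q^h-1$. Expanding the indicator function of generators in characters shows that $x(Q)$ is a generator for at least
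$$\frac{\varphi(q^h-1)}{q^h-1}\big(q^h-2(w+1)\lambda q^{h/2}\big)\geq\frac{q^h}{\lambda}-2(w+1)q^{h/2}$$
points $Q$. The different has degree $2w$, so at most $2wd$ points lie over branch points. As $\lambda=O(q^{h/4})$ and $d-1\leq w\leq h$, the required place exists for $h\geq h_0$.

Since $h\geq g+1$, Riemann--Roch provides $y$. The rational zero of $x$ embeds the function field in $k((x))$, and $y$ is regular there. By Lemma \ref{generator}, $x$ and $y$ generate the function field. Finally $y\,dx$ has a simple pole at $P$, and $\R=k(P)^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
Part (1) follows from Proposition \ref{curves}, Lemma \ref{primitive}, and Theorem \ref{all digits}(1).

For part (2), Proposition \ref{curves} supplies an ordinary pair when $g\geq2p(d-1)^2$. When $g=0$, take $x=tB_1(t)/B_2(t)$ on the $t$-line, with $B_1$ and $B_2$ irreducible of degrees $d-1$ and $d$, and $B_1(0)\neq0$.

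Let $h$ be large and take $P$ as in Lemma \ref{primitive}. For functions $y$ with at most a simple pole at $P$ and no other pole, the residues $\res_P(y\,dx/x)$ fill a subspace of $k(P)$ of dimension at least $h-g$. At most $2q^{h/2}$ elements of $k(P)$ lie in proper subfields containing $k$. So we can choose $y$ whose residue has degree $h$ over $k$. After adding a constant, we may assume that $y$ does not vanish at every pole of $x$. The differentials $\C^{rm}(\omega/x)$ have $h$ distinct residues at $P$, so $\tau\geq h$ in Theorem \ref{exact}. Therefore
$$M_q(h,d,g)\geq q^{h+w}-q^w+h.$$

For the upper bound, let $y$ be any series with the given invariants. Suppose first that $\Pi$ is not a single place of degree $h$. Then either $\rho(y)\leq q^{h-1}$, or \eqref{rho} applies with at least two factors. In both cases $\rho(y)\leq q^h-q^{h/2}$, and Theorem \ref{upper} gives $N_q({\bf a})<q^{h+w}$ for large $h$. If $\Pi$ is a single place of degree $h$, then $L(y)\leq h\cdot d!$, and only the states $\omega_{m,0}$ can lie outside $W$. Lemma \ref{orbits} with $j=-1$ gives $N_q({\bf a})\leq q^{h+w}+O(h)$.
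\end{proof}

\subsection{Curves of Maximal Genus}
We use Alon's Combinatorial Nullstellensatz \cite{Alon}: if a polynomial over $k$ contains a monomial $\prod b_u^{t_u}$ of maximal total degree, and $S_u\subseteq k$ are sets with $|S_u|>t_u$, then the polynomial is nonzero at some point of $\prod S_u$. Isolating an extreme monomial of a Hasse--Witt determinant is a standard way to prove generic ordinarity; compare \cite{Miller,ASp}.

\begin{proof}[Proof of Theorem \ref{top genus}]
In case (1) we have $g=h-1\geq2p$ and $w=h$. Take the curve of Proposition \ref{curves} and the series of Lemma \ref{primitive}. Its function field is obtained from $k(x)$ by adjoining a square root, and $\dim W_0=h$. So Theorem \ref{all digits}(2) applies.

In case (2), fix a monic primitive polynomial $A=\sum A_ux^u$ of degree $h$. For $B=\sum_{u=0}^hb_ux^u$ consider the curve
$$z^d=(A+B)/B.$$
Suppose for now that $B$ and $A+B$ are coprime and squarefree of degree $h$. The cover $x$ is then totally ramified over their $2h$ roots and unramified elsewhere. So $g=(h-1)(d-1)$ and $w=h(d-1)$. For $1\leq j<d$ put $\eta_j=z^jdx/(A+B)$. It has order $j-1$ over the roots of $A+B$, order $d-1-j$ over the roots of $B$, and order $h-2$ over $\infty$. Comparing dimensions gives $Y_0=0$ and $Y_j=\{f\eta_j:\deg f<h\}$.

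Define $j'\in\{1,\dots,d-1\}$ and $\kappa\in\{0,\dots,p-1\}$ by $pj'=j+d\kappa$. Then
$$\frac{z^j}{A+B}=\Big(\frac{z^{j'}}{A+B}\Big)^p(A+B)^{p-1-\kappa}B^\kappa.$$
Hence $\sigma_i:Y_j\to Y_{j'}$ is bijective if and only if
$$\Delta_{i,j}=\det\Big([x^{ps+i-t}]\,(A+B)^{p-1-\kappa}B^\kappa\Big)_{0\leq s,t<h}$$
is nonzero, where $[x^n]$ denotes the coefficient of $x^n$. We regard
$$\Phi=(A_0b_1-A_1b_0)\,\disc(B)\,\disc(A+B)\prod_{i=0}^{p-1}\prod_{j=1}^{d-1}\Delta_{i,j}$$
as a polynomial in $b_0,\dots,b_h$.

Define the \emph{initial monomial} of a nonzero polynomial by minimizing the exponent of $b_0$, then that of $b_1$, and so on. Initial monomials multiply. The top-degree form of $\disc(A+B)$ is $\disc(B)$. At $b_0=0$ we have $\disc(B)=b_1^2\disc(B/x)$, so by induction its initial monomial is $b_1^2\cdots b_{h-1}^2$.

The part of $\Delta_{i,j}$ of degree $h(p-1)$ is $\Delta_i(b_0,\dots,b_h)=\det([x^{ps+i-t}]B^{p-1})$. Modulo $b_0^{p-i}$, the row $s=0$ has the single nonzero entry $\binom{p-1}{i}b_0^{p-1-i}b_1^i$, at $t=0$. The complementary minor at $b_0=0$ is $\Delta_i(b_1,\dots,b_h)$. By induction, $\Delta_i$ is nonzero with initial monomial $\prod_{u<h}b_u^{p-1-i}b_{u+1}^i$.

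Put $t_0=(d-1)p(p-1)/2$. We have shown that $\Phi$ contains a monomial of maximal total degree in which $b_0$ and $b_h$ have exponent $t_0$ and the other variables have exponent at most $2t_0+5$. Take
$$S_0=\{A_0/(c^d-1):c\in k^\times,\ c^d\neq1\},\qquad S_h=k\setminus\{0,-1\},$$
and $S_u=k$ for the other $u$. Since $q\geq p^2d^2$, we have $|S_0|\geq(q-1)/d-1>t_0$ and $q>2t_0+5$. So there is a choice of $b_u\in S_u$ with $\Phi\neq0$.

For this choice, $B$ and $A+B$ are squarefree of degree $h$. They are coprime, because $A$ is irreducible and the first factor of $\Phi$ shows that $B$ is not a multiple of $A$. Every $\sigma_i$ is bijective on $W_0$. Above $x=0$ there is an unramified rational point with $z=c\neq1$, so $y=1/(z-1)$ lies in $k[[x]]$. The polar divisor of $y$ is the place $P$ of degree $h$ given by $A(x)=0$ and $z=1$, and it lies over an unramified place of $k(x)$. As $rh\geq9$, this is a leading pole, and $\rho(y)=q^h-1$. Theorem \ref{all digits}(2) completes the proof.
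\end{proof}

\end{document}
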